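# Nonperiodic oscillation and infinitely many collisions of bright solitons in condensates with a nonintegrable oscillating potential

Claude

*Autonomous unpublished manuscript*

**Abstract**

For a one-dimensional condensate with growing attraction $g(t)$, we construct $N$-soliton solutions in time-dependent traps of arbitrary shape and at most quadratic growth. No integrability condition is imposed. The solitons have any prescribed distinct populations and converge to any $N$ prescribed classical trajectories, even if these cross infinitely often, provided $g$ grows fast enough. For hyperbolic trajectories, $\int^\infty g^{-2}dt<\infty$ suffices. This covers the oscillating expulsive trap and gives permanently chaotic solitons in an oscillating double well. In a confining harmonic trap with any drive, two-soliton solutions along distinct trajectories exist if and only if $\int^\infty g^{-1}dt<\infty$.

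*Keywords:* Bose-Einstein condensates, soliton collisions, oscillating traps, nonintegrable dynamics, Darboux transformation

## 1. Introduction

Bright solitons have been produced in attractive Bose-Einstein condensates,$^{1)}$ and their repeated collisions have been observed in a trap.$^{2)}$ Both the trap and the scattering length can be varied in time, which gives two ways of manipulating them.

Liang, Zhang and Liu$^{3)}$ found exact solitons in an expulsive harmonic trap with an exponentially growing scattering length. He, Wang, She and Ding$^{4)}$ let the centre of this trap oscillate, and reported nonperiodic motion of one soliton and head-on or "chase" collisions of two. Such solutions need an exactly quadratic trap and a ramp matched to its curvature.$^{5)}$ In a quadratic trap, moreover, the drive only translates the condensate.$^{6)}$

In general potentials, Newton's law has been proved for one soliton over long but finite times.$^{7)}$ For two fast solitons, it has been proved through a collision and for a logarithmic time afterwards.$^{8)}$ The usual all-time constructions of multi-solitons require the solitons to separate,$^{9)}$ while repeated collisions have been studied with particle models and numerics.$^{10)}$ Can solitons of a nonintegrable condensate oscillate and collide forever? We know of no earlier proof that they can.

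In this paper we prove that they can, along arbitrary prescribed trajectories (Theorem 2). For the confining harmonic trap we find the exact condition on the ramp (Theorem 3). We use three known ideas: following the scattering data under a perturbation,$^{11)}$ removing solitons by Darboux transformations in $L^2$,$^{12)}$ and solving backward in time with a topological choice of the final data.$^{9)}$ The additional ingredient is an estimate of the soliton centres that is uniform through collisions and independent of where the radiation goes (Theorem 1).

## 2. Model and the Soliton Solutions

### 2.1 *The model*

We consider the Gross-Pitaevskii equation
$$
i\psi_t+\psi_{xx}+2g(t)|\psi|^2\psi-V(t,x)\psi=0,\qquad t\ge0, \tag{1}
$$
with finite population $M=\int|\psi|^2dx$. We assume throughout:

- $V$ is real and continuous together with all its $x$-derivatives. Those of order at least two are bounded on $[0,\infty)\times\mathbb R$.
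- $g\in C^2$ is positive, $|\dot g|+|\ddot g|\le Cg$, and $g(t)\to\infty$.

The equation of Ref. 4 has $V=-\gamma^2(x-k\sin\omega t)^2/4$ and $g\propto e^{\gamma t}$, with the same $\gamma$.

A *trajectory* is a solution $z=(X,P)$ of
$$
\dot X=2P,\qquad \dot P=-V_x(t,X). \tag{2}
$$
We write $\Phi_{t,t'}$ for the flow of (2) from time $t'$ to time $t$.

Put $\varepsilon=1/g$, $b=\dot\varepsilon/\varepsilon$ and $y=gx$. The lens transformation $\psi=\sqrt g\,e^{ibx^2/4}u(t,y)$ gives
$$
iu_t+g^2(u_{yy}+2|u|^2u)=wu, \tag{3}
$$
where $w(t,y)=W(t,\varepsilon y)$ and $W=V+\ddot\varepsilon x^2/(4\varepsilon)$. The integrability condition of Ref. 5 is $W_{xx}=0$. We use only $|w_{yy}|\le C\varepsilon^2$.

In the time variable $\int g^2dt$, eq. (3) has constant coupling and a potential of at most quadratic growth, so the standard theory applies.$^{13)}$ On compact time intervals, the linear propagator $\mathcal U(t,t')$ has kernel $O(|t-t'|^{-1/2})$ for small $|t-t'|$, and Strichartz estimates hold. Equation (3) is globally well posed in $L^2$, conserves $M$, and preserves the Schwartz class. We also need weak continuity.

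**Lemma 1.** *If solutions satisfy $u_n(t_0)\rightharpoonup u(t_0)$ weakly in $L^2$, then $u_n(t)\rightharpoonup u(t)$ for every $t$.*

*Proof.* Let $\chi(y)$ be a compactly supported cutoff. On a short time interval, the map $T:f\mapsto\chi\,\mathcal U(\cdot,t')f$ into $L^2_{t,y}$ is compact. Indeed, the part of $TT^*$ with time difference below $\delta$ has norm $O(\delta)$, and the rest is Hilbert-Schmidt.

Strichartz estimates bound $|u_n|^2u_n$ in $L^2_{t,y}$. Hence, on intervals of length $\delta$, $u_n$ is within $O(\delta^{1/2})$ of a linear solution in $L^\infty_tL^2_y$. It follows that $\chi u_n$ is precompact in $L^2_{t,y}$. Along subsequences the cubic term therefore passes to the weak limit in Duhamel's formula, and uniqueness identifies the limit. ∎

### 2.2 *Eigenvalues and the Darboux transformation*

Fix $u\in L^2$. The Zakharov-Shabat problem$^{14)}$ is
$$
\phi_y=U\phi,\qquad U=\begin{pmatrix}\lambda&u\\-\bar u&-\lambda\end{pmatrix},\qquad \lambda=\eta+\frac{ip}2,\quad\eta>0. \tag{4}
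$$
Its Jost solutions are $f=e^{\lambda y}F$ and $h=e^{-\lambda y}H$, with $F(-\infty)=(1,0)^T$ and $H(+\infty)=(0,1)^T$. Here
$$
F_1=1+\int_{-\infty}^yuF_2\,dy',\qquad F_2=-\int_{-\infty}^ye^{-2\lambda(y-y')}\bar uF_1\,dy', \tag{5}
$$
and $H$ satisfies the mirror equations.

The iteration series for $F_1$ is dominated by that of $e^{M/2\eta}$. Thus $F,H$ are analytic in $\lambda$. In the supremum norm they are Lipschitz functions of $u\in L^2$, uniformly when $M$ and $1/\eta$ are bounded. Since $(|F|^2)_y=-4\eta|F_2|^2$, the function $|F|\le1$ is nonincreasing. Likewise $|H|\le1$ is nondecreasing.

Let $a(\lambda)=\det(F,H)$. Then $|a|\le1$, $F(+\infty)=(a,0)^T$ and $H(-\infty)=(0,a)^T$. The first iterate of (5) gives
$$a=1-\frac M{2\lambda}+o(1/\lambda)\qquad(\lambda\to+\infty).$$

At a zero $\lambda_j=\eta_j+ip_j/2$ of $a$, we have $f=c_jh$. Define the *population* $m_j=4\eta_j$, and the *centre* $Y_j$ by $|c_j|=e^{2\eta_jY_j}$. Equivalently,
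$$
Y_j=y+\frac1{2\eta_j}\log\frac{|F(y,\lambda_j)|}{|H(y,\lambda_j)|}\quad\text{for every }y. \tag{6}
$$
For $N$ distinct zeros, put $r=M-\sum m_j$. We call them *$\mu$-separated*, with $\mu>0$, if
$$m_j-r\ge\mu,\qquad |m_j-m_l|\ge\mu\quad(j\ne l).$$
Until Section 2.4, constants depend only on $M,N,\mu$ and the bounds on $V,g$. We drop the index $j$ when one zero is under discussion.

**Lemma 2.** *Always $r\ge0$. If the zeros are $\mu$-separated, they are simple and are the only zeros with $4\operatorname{Re}\lambda>r$. Moreover, $\phi=e^{-\eta Y}f$ satisfies*
$$
C^{-1}e^{-\eta|y-Y|}\le|\phi|\le e^{-\eta|y-Y|},\qquad \Big|\int\phi_1\phi_2\,dy\Big|\ge C^{-1}. \tag{7}
$$

*Proof.* Write $a=\tilde a\prod_j(\lambda-\lambda_j)/(\lambda+\bar\lambda_j)$. By the Schwarz lemma $|\tilde a|\le1$. Since $\tilde a=1-r/(2\lambda)+o(1/\lambda)$, we get $r\ge0$.

Unless $\tilde a\equiv1$, the function $(1+\tilde a)/(1-\tilde a)$ has positive real part. Its Herglotz representation shows that $r>0$ and that this real part is at least $4\operatorname{Re}\lambda/r$. In either case,
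$$
|\tilde a(\lambda)|\ge\frac{4\operatorname{Re}\lambda-r}{4\operatorname{Re}\lambda+r}.
$$
This proves the claims about the zeros, and gives
$$
2\eta_j|a'(\lambda_j)|\ge\frac{m_j-r}{m_j+r}\prod_{l\ne j}\frac{|m_j-m_l|}{m_j+m_l}\ge(\mu/M)^N.
$$

Cauchy's estimate gives $|F_\lambda|,|H_\lambda|\le1/\eta$. At $y=Y$ we have $|F|=|H|$, so $|a'|\le2|F(Y)|/\eta$. The monotonicity of $|F|$ and $|H|$ now gives the first part of (7).

At the zero, $\det(f_\lambda,h)_y=2f_1h_2=-\det(f,h_\lambda)_y$. The first determinant vanishes at $-\infty$ and the second at $+\infty$. Hence $a'=2\int f_1h_2$, that is, $|a'|=2|\int\phi_1\phi_2|$. ∎

Define
$$
S=\frac{|\phi_1|^2-|\phi_2|^2}{|\phi|^2},\qquad s=\sqrt{1-S^2},\qquad \hat S=S+\operatorname{sgn}(y-Y).
$$
By (4), $(\log|\phi|)_y=\eta S$. Integrating on each side of $Y$, and using (5)-(7), we obtain
$$
\int\hat S=0,\qquad\int|\hat S|\le C,\qquad s^2\le2|\hat S|\le C\big(e^{-2\eta|\cdot|}*|u|\big)^2. \tag{8}
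$$
The middle bound uses only the two-sided estimate on $|\phi|$.

**Lemma 3.** *Suppose the zeros are $\mu$-separated.*

*(a) For every bounded Lipschitz function $\Theta$,*
$$
\Big|\int\Theta|u|^2dy-\sum_jm_j\Theta(Y_j)\Big|\le r\|\Theta\|_\infty+C\|\Theta'\|_\infty .
$$

*(b) Along any sequence with $r\to0$ and $|Y_j-Y_l|\to\infty$ for $j\ne l$, there are $Y_j'=Y_j+O(1)$ and phases $\theta_j$ such that*
$$
\Big\|u-\sum_j2\eta_j\operatorname{sech}\big(2\eta_j(y-Y_j')\big)e^{i(p_jy+\theta_j)}\Big\|_2\to0 .
$$

*Proof.* (a) Put $v=-4\eta\phi_1\bar\phi_2/|\phi|^2$, so that $|v|=2\eta s$. From (4),
$$
2\eta S_y=|u-v|^2-|u|^2,\qquad v_y=ipv+2\eta S(2u-v). \tag{9}
$$
Integration by parts gives
$$
\int\Theta|u|^2=\int\Theta|u-v|^2+m\,\Theta(Y)+2\eta\int\Theta'\hat S. \tag{10}
$$

The Darboux matrix $(\lambda_l+\bar\lambda)I-2\eta\,\phi\phi^*/|\phi|^2$ maps the eigenfunction of $u$ at $\lambda_l$ to one of $u-v$. Its singular values are the constants $|\lambda_l-\lambda|$ and $|\lambda_l+\bar\lambda|$, whose ratio lies in $[\mu/M,1]$. After normalization, the new eigenfunctions therefore satisfy the two-sided bound in (7) about the same points $Y_l$.

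We may thus apply (10) $N$ times. Taking $\Theta=1$ shows that the last potential has squared norm $r$. This proves (a).

(b) Apply (a) and (10) to a cutoff that equals one on a growing neighbourhood of $Y_j$, vanishes at the other centres, and has slope tending to zero. Then $u-v\to0$ in $L^2$ on that neighbourhood.

Translate and boost so that $Y_j=p_j=0$. By (4) and (7), $\phi$ is bounded in $H^1$ and locally bounded away from zero. Along a subsequence, $\eta$ converges and $\phi,S,v$ converge locally uniformly. In the limit $u=v$, and (9) becomes
$$S_y=-2\eta(1-S^2),\qquad v_y=2\eta Sv.$$
By (8), $S=-\tanh 2\eta(y-Y')$ with $|Y'|\le C$. Hence $v$ is the stated profile. The $N$ profiles carry the whole limiting population, so the remainder tends to zero. ∎

### 2.3 *Motion of the eigenvalues and centres*

In the original variables, set
$$X_j=\varepsilon Y_j,\qquad P_j=gp_j+bX_j/2,\qquad z_j=(X_j,P_j).$$

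**Theorem 1.** *There is $\delta_0>0$ with the following property. Let $\mathcal I$ be a finite or infinite time interval on which $\varepsilon\le\delta_0$ and $\int_{\mathcal I}\varepsilon^2dt\le\delta_0$. Suppose an $L^2$ solution has $N$ $\mu$-separated zeros at one time in $\mathcal I$. Then they continue as $\mu/2$-separated zeros throughout $\mathcal I$, and*
$$
|m_j(t)-m_j(t')|\le C\Big|\int_{t'}^t\varepsilon^2\Big|, \tag{11}
$$
$$
|z_j(t)-\Phi_{t,t'}z_j(t')|\le C\varepsilon(t')\qquad(|t-t'|\le1). \tag{12}
$$

Nothing is assumed about the distances, relative velocities or phases of the solitons.

*Proof.* We first take a Schwartz solution and work on an interval where the zeros stay $\mu/2$-separated. They are then $C^1$ in time.

*The eigenvalue.* The second matrix of the Lax pair is
$$
A=\begin{pmatrix}2i\lambda^2+i|u|^2&2i\lambda u+iu_y\\-2i\lambda\bar u+i\bar u_y&-2i\lambda^2-i|u|^2\end{pmatrix}.
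$$
Let $\sigma_3=\operatorname{diag}(1,-1)$ and $\mathcal A=g^2A-\frac i2w\sigma_3$. Equation (3) gives
$$
U_t-\mathcal A_y+[U,\mathcal A]=\beta\sigma_3,\qquad\beta=\dot\lambda+\tfrac i2w_y.
$$
Thus $G=\phi_t-\mathcal A\phi$ satisfies $G_y=UG+\beta\sigma_3\phi$. It decays at both ends, because $\phi$ is a multiple of both Jost solutions. Hence
$$
\det(G,\phi)(y)=2\int_{-\infty}^y\beta\phi_1\phi_2=-2\int_y^\infty\beta\phi_1\phi_2. \tag{13}
$$
In particular, we recover the perturbation formula$^{11)}$
$$
\dot\lambda=-\frac i2\int w_y\rho\,dy,\qquad\rho=\frac{\phi_1\phi_2}{\int\phi_1\phi_2}. \tag{14}
$$
Here $\int\rho=1$ and $|\rho|\le Ce^{-2\eta|y-Y|}$. Since $|w_{yy}|\le C\varepsilon^2$, it follows that
$$
|\beta(y)|\le C\varepsilon^2(1+|y-Y|). \tag{15}
$$
At $y=Y$, the real part gives (11). The imaginary part gives $\dot p=-w_y(Y)+O(\varepsilon^2)$.

*The centre.* Taking the Hermitian part of $\mathcal A$, we find
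$$
\partial_t\log|\phi|=g^2\eta(J-2pS)+\frac{\operatorname{Re}\langle G,\phi\rangle}{|\phi|^2},\qquad J=\frac{4\operatorname{Im}(\bar u\phi_1\bar\phi_2)}{|\phi|^2}.
$$
Differentiate in $y$, using $U+U^*=2\eta\sigma_3$. The terms $\dot\eta S$ cancel, and
$$
S_t+2g^2pS_y=g^2J_y+E,\qquad E=\frac{2\operatorname{Re}\langle G,(\sigma_3-S)\phi\rangle}{|\phi|^2}. \tag{16}
$$
The vector $(\sigma_3-S)\phi$ is orthogonal to $\phi$ and has length $s|\phi|$. So $|E|\le2s|\det(G,\phi)|/|\phi|^2$.

Use the first integral in (13) for $y\le Y$ and the second for $y\ge Y$. With (7), (15) and $2|\phi_1\phi_2|=s|\phi|^2$, we get
$$
|J|\le2|u|s,\qquad|E|\le C\varepsilon^2(1+|y-Y|)\,s\,(e^{-\eta|\cdot|}*s). \tag{17}
$$

Fix $t'$ and put $R=g(t')^2$. Let $\chi$ be a smooth even cutoff, equal to one on $[-1,1]$ and supported in $[-2,2]$. Define
$$
Z(t)=Y(t')+2\int_{t'}^tg^2p,\qquad I(t)=\int\chi\Big(\frac{y-Z}R\Big)S\,dy.
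$$
As long as $|Y-Z|\le R$,
$$
I=2(Y-Z)+\int\chi\hat S,\qquad\dot I=-\frac{g^2}R\int\chi'J+\int\chi E. \tag{18}
$$
By (8), $\|s\|_2\le C$. Therefore
$$|\dot I|\le C(g^2/R+\varepsilon^2R)\le C\qquad(|t-t'|\le1).$$
Hence $|Y-Z|\le C$. Since $R\ge\delta_0^{-2}$, the condition $|Y-Z|\le R$ persists when $\delta_0$ is small.

Now $q=\varepsilon Z$ satisfies $\dot q=bq+2gp$ and
$$
\ddot q=\frac{\ddot\varepsilon}{\varepsilon}q+2g\dot p=-2V_x(t,q)+O(\varepsilon). \tag{19}
$$
The pair $(q,\dot q/2)$ differs from $z$ by $O(\varepsilon)$. Gronwall's inequality gives (12).

*Continuation.* For small $\delta_0$, (11) improves the separation to $3\mu/4$. Also (12) keeps $p_j$ finite. The zeros thus continue throughout $\mathcal I$.

Finally, simple zeros and their centres depend continuously on $u\in L^2$. Approximation by Schwartz data proves the theorem for all $L^2$ solutions. ∎

### 2.4 *The N-soliton solutions*

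Let $z_j^*=(X_j^*,P_j^*)$ be trajectories and let $m_j^*>0$. We call a solution $\psi$ of (1) an *$N$-soliton solution* with these data if the following two properties hold as $t\to\infty$.

(i) Uniformly over $\|\Theta\|_\infty+\|\Theta'\|_\infty\le1$,
$$\int\Theta|\psi|^2dx-\sum_jm_j^*\,\Theta(X_j^*(t))\to0.$$

(ii) There are $x_j(t)=X_j^*(t)+o(1)$ and $\theta_j(t)$ such that, for every $d_0>0$,
$$
\Big\|\psi-\sum_j\frac{m_j^*\sqrt g}2\operatorname{sech}\frac{m_j^*g\,(x-x_j)}2\;e^{i(P_j^*x+\theta_j)}\Big\|_2\to0
$$
along the times at which $|X_j^*-X_l^*|\ge d_0$ for all $j\ne l$.

Property (i) includes the collision times. Property (ii) says that the solitons recover their shapes between collisions, with no radiation left in the limit.

A trajectory is *hyperbolic* if the linearization of (2) along it has solutions $e^\pm(t)$ whose lines meet at an angle bounded below, and which satisfy
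$$|e^+(t)|\ge ce^{c(t-t')}|e^+(t')|,\qquad |e^-(t)|\le c^{-1}e^{-c(t-t')}|e^-(t')|$$
for some $c>0$ and all $t\ge t'\ge0$.

**Theorem 2.** *Let $m_1^*,\dots,m_N^*$ be distinct positive numbers. Suppose that each trajectory $z_j^*$ satisfies one of these conditions:*

*(A) For some $\Lambda>0$, $\|D\Phi_{t,t'}(z_j^*(t'))\|\le Ce^{\Lambda(t'-t)}$ for all $t'\ge t$, and $\int^\infty e^{\Lambda t}g^{-1}dt<\infty$.*

*(B) It is hyperbolic, and $\int^\infty g^{-2}dt<\infty$.*

*(C) $V=\Omega^2(x-x_0(t))^2/4$ with $\Omega>0$ and $x_0$ continuous, and $\int^\infty g^{-1}dt<\infty$.*

*Then eq. (1) has an $N$-soliton solution with these populations and trajectories.*

By Gronwall's inequality, the bound on $D\Phi$ in (A) holds whenever $\Lambda^2\ge2\sup|V_{xx}|$. Thus, for $g\propto e^{\gamma t}$ with $\gamma^2>2\sup|V_{xx}|$, **every choice of $N$ trajectories is realized, in every admissible trap.**

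*Proof.* In all cases $\int^\infty\varepsilon^2<\infty$. Let $\mu$ be the least of the numbers $m_j^*$ and $|m_j^*-m_l^*|$, $j\ne l$. Put $t_n=t_0+n\Delta$, where $\Delta$ is fixed below. Take $t_0$ large enough for Theorem 1 to apply on $[t_0,\infty)$.

*Final data.* Applying $N$ Darboux transformations to the zero seed gives a potential with $r=0$ and any prescribed distinct zeros and centres. It depends continuously on these parameters.$^{12,14)}$ At a late time $t_{n_*}$, take such data with populations $m_j^*$ and solve backward. By (11),
$$
|m_j(t)-m_j^*|\le C\int_t^\infty\varepsilon^2. \tag{20}
$$
For each $j$, let $\xi_n=z_j(t_n)-z_j^*(t_n)$ and $L_n=D\Phi_{t_n,t_{n+1}}(z_j^*(t_{n+1}))$. Iterating (12) over one step and using Taylor's formula gives
$$
\xi_n=L_n\xi_{n+1}+\zeta_n,\qquad|\zeta_n|\le C\big(\varepsilon(t_n)+|\xi_{n+1}|^2\big). \tag{21}
$$
This holds whatever the other solitons do.

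*Case (A).* Choose $\xi_{n_*}=0$. Backward induction gives $|\xi_n|\le e^{-\Lambda t_n}$, because for large $t_0$
$$
e^{\Lambda t_n}|\xi_n|\le C\sum_{n'\ge n}\big(e^{\Lambda t_{n'}}\varepsilon(t_{n'})+e^{-\Lambda t_{n'}}\big)\le1.
$$

*Case (C).* Choose $\xi_{n_*}=0$. The flow is affine with bounded linear part, so the quadratic term in (21) is absent. Thus $|\xi_n|\le C\sum_{n'\ge n}\varepsilon(t_{n'})$.

*Case (B).* Let $\xi_n^\pm$ be the coordinates of $\xi_n$ along $e^\pm(t_n)/|e^\pm(t_n)|$. For large $\Delta$,
$$
\xi_n^\pm=L_n^\pm\xi_{n+1}^\pm+\zeta_n^\pm,\qquad L_n^-\ge4,\quad0<L_n^+\le\tfrac14. \tag{22}
$$
Choose $\delta$ small and then $t_0$ large. Whenever $\xi_{n+1}$ lies in the box $|\xi^\pm|\le\delta$,
$$
|\zeta_n^\pm|\le C\varepsilon(t_n)+\tfrac18\max|\xi_{n+1}^\pm|\le\delta/4. \tag{23}
$$
Going backward, an orbit can therefore leave the box only through the coordinate $\xi^-$. If $\xi^-_{n+1}=\pm\delta$, it leaves at the next step with the same sign.

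For each soliton of type (B), take $\xi_{n_*}^+=0$ and $\xi_{n_*}^-=\alpha_j\in[-\delta,\delta]$. If its orbit stays in the box, set $\Gamma_j(\alpha)=\xi_0^-$. Otherwise set $\Gamma_j(\alpha)=\pm\delta$ according to the sign at the first exit.

The exit property makes $\Gamma_j$ continuous, and gives $\Gamma_j=\pm\delta$ on the faces $\alpha_j=\pm\delta$. By the Poincaré-Miranda theorem, the $\Gamma_j$ have a common zero. For this choice, all these orbits stay in their boxes for $0\le n\le n_*$.

*The limit.* Let $n_*\to\infty$. Along a subsequence the solutions converge weakly at $t_0$, and so at every time by Lemma 1. Call the limit solution $u$.

At a fixed time $t\ge t_0$, the zeros and centres are bounded. By (4) and (7), a subsequence of the eigenfunctions converges to nonzero decaying solutions of (4) for $u(t)$. Thus $u(t)$ has $N$ distinct zeros satisfying (20). Since $r\ge0$,
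$$\|u(t)\|_2^2\ge\sum_j m_j^*-C\int_t^\infty\varepsilon^2.$$
The norm is conserved, so letting $t\to\infty$ shows that no population was lost in the weak limit. The convergence is therefore strong, and all the above bounds hold for $u$.

In cases (A) and (C) they give $\xi_n\to0$ directly. In case (B), let $\ell=\limsup_n\max|\xi_n^\pm|\le\delta$. Use (22) as written for $\xi_n^+$, and solve it for $\xi_{n+1}^-$. With (23), this gives $\ell\le3\ell/8$, so $\ell=0$.

By (12), $z_j(t)-z_j^*(t)\to0$. By (20), $m_j(t)\to m_j^*$ and $r\to0$. Lemma 3(a) now gives (i). Lemma 3(b) gives (ii), since the phase $bx^2/4$ is linear up to $O(\varepsilon^2)$ across each soliton. ∎

## 3. Results and Discussion

We apply these solutions first to the motion of one soliton and then to collisions.

### 3.1 *Nonperiodic oscillation of a single bright soliton*

For the expulsive trap $V=-\Omega^2(x-k\sin\omega t)^2/4$, the trajectories are
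$$
X^*(t)=c_+e^{\Omega t}+c_-e^{-\Omega t}+\frac{k\Omega^2}{\Omega^2+\omega^2}\sin\omega t.
$$
The last term is important for a slow drive and is $O(\omega^{-2})$ for a fast one. He *et al.*$^{4)}$ found this behaviour for the matched ramp $g\propto e^{\Omega t}$.

All these trajectories are hyperbolic. By Theorem 2(B), the same motion occurs for every exponential ramp, and for $g\propto(1+t)^\kappa$ with $\kappa>1/2$. It occurs for any number of solitons.

In this trap the nonperiodicity is only an exponential drift or transient. An anharmonic trap allows bounded chaotic motion. Let $V=V_0(x-k\sin\omega t)$, where $V_0$ is an admissible double well. Suppose that $\ddot Q=-2V_0'(Q)$ has an orbit $Q_0$ homoclinic to a nondegenerate maximum of $V_0$.

**Corollary.** *Assume $\int^\infty g^{-2}dt<\infty$. For all $\omega>0$ outside a discrete set and all sufficiently small $k\ne0$, an iterate of the period map of (2) has a horseshoe conjugate to the full shift on two symbols. Every trajectory in it is followed by a one-soliton solution of (1). Any $N$ of them are followed by an $N$-soliton solution with any distinct populations.*

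*Proof.* The variable $Q=X-k\sin\omega t$ satisfies $\ddot Q=-2V_0'(Q)+k\omega^2\sin\omega t$. Its Melnikov function
$$\omega^2\int\dot Q_0(t)\sin\omega(t+t')\,dt$$
is a sinusoid in $t'$ with amplitude $\omega^2|\int\dot Q_0e^{i\omega t}dt|$. This Fourier transform is analytic and not identically zero, so its real zeros are discrete.

For all other $\omega>0$, the Melnikov function has simple zeros. Melnikov's theorem gives a transverse homoclinic point for small $k\neq0$, and the Smale-Birkhoff theorem gives a compact hyperbolic horseshoe.$^{15)}$ Apply Theorem 2(B). ∎

Chaotic motion therefore occurs for infinite time in the wave equation itself.

### 3.2 *Repeated collisions of two bright solitons*

In a harmonic trap, the separation $d=X_1^*-X_2^*$ obeys an equation that does not contain the drive.$^{6)}$ The head-on and chase collisions of Ref. 4 thus differ by a common motion of the pair. In the expulsive case, distinct trajectories meet at most once. In the confining case they meet twice per trap period, and the ramp condition in Theorem 2 is exact.

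**Theorem 3.** *Let $V=\Omega^2(x-x_0(t))^2/4$ with $\Omega>0$ and any continuous drive $x_0$. Fix two distinct populations and two distinct trajectories. A two-soliton solution with these data exists if and only if*
$$\int^\infty\frac{dt}{g(t)}<\infty.$$

For $g\propto(1+t)^\kappa$, the condition is $\kappa>1$.

*Proof.* Sufficiency is Theorem 2(C). Suppose that such a solution exists. The separation $d$ is a nonzero sinusoid. Let $t_n$ now denote its consecutive zeros, and put
$$L=\log\frac{m_1^*+m_2^*}{|m_1^*-m_2^*|}.$$

*Step 1: the collision shift.* Let $t\to\infty$ with $|d(t)|$ bounded below. By (ii), $u$ is $o(1)$-close to two distant sech profiles centred at $gx_j$, whose wave numbers differ by $o(1)$.

A single profile has $a=(\lambda-\lambda_j)/(\lambda+\bar\lambda_j)$. After a translation, boost and phase rotation, its eigenfunction is proportional to $\operatorname{sech}(2\eta y)(e^{-\eta y},-e^{\eta y})^T$. Its density $\rho$ is therefore even about the centre.

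Truncate the two profiles to disjoint supports and use the Lipschitz dependence of $F,H$ on $u$. Then $a$ is the product of the two factors, up to $o(1)$. By Rouché's theorem it has zeros with $m_j\to m_j^*$ and $r\to0$.

Near $gx_j$, the functions $F$ and $H$ approach those of soliton $j$ alone, except for one factor. The one that has crossed the other soliton is multiplied by a number of modulus $e^{-L}+o(1)$. Hence $\rho_j$ becomes even about $gx_j$. By (6) and (7), the moments $D_j=\operatorname{Re}\int(y-Y_j)\rho_j\,dy$ satisfy $D_j=gx_j-Y_j+o(1)$, and
$$
D_1-D_2=D\operatorname{sgn}d+o(1),\qquad D=2L\Big(\frac1{m_1^*}+\frac1{m_2^*}\Big)>0. \tag{24}
$$
This is the classical collision shift.$^{14)}$

Theorem 1, applied on intervals of bounded length, continues the zeros through the collisions. So $r\to0$ and $|D_j|\le C$ through all large times. By (12), on each period $z_j-z_j^*$ is within $O(\varepsilon)$ of a free harmonic oscillation. Its position component is $o(1)$ on a fixed part of the period. Therefore $z_j-z_j^*\to0$.

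*Step 2: a sharper estimate of the centre.* On $[t_n,t_{n+1}]$, define $Z_j$ as in the proof of Theorem 1, with $t'=t_n$. Since $|Y_1-Y_2|=O(g)$, Lemma 3(a) and (8) give
$$\int_{|y-Y_j|>g^{3/2}}\big(|\hat S|+s^2\big)\,dy\to0.$$
Because $\int\hat S=0$, the term $\int\chi\hat S$ in (18) is $o(1)$. By (17), the far region contributes $o(1)$ to $\dot I$. The region $|y-Y_j|\le g^{3/2}$ contributes $O(g^{-1/2})$. Thus $Y_j-Z_j=o(1)$ uniformly on the interval.

*Step 3: summing the shifts.* Here $w_y$ is affine in $y$, so (14) gives exactly $\dot p_j=-w_y(Y_j+D_j)$. Put
$$q=\varepsilon(Z_1-Z_2)=X_1-X_2+o(\varepsilon).$$
The first equality in (19) yields
$$
\ddot q+\Omega^2q=-(\Omega^2\varepsilon+\ddot\varepsilon)(D_1-D_2)+o(\varepsilon).
$$
Multiply by $d$ and integrate by parts over $[t_n,t_{n+1}]$. By (24) and dominated convergence,
$$
\begin{aligned}
\big[q\dot d\,\big]_{t_n}^{t_{n+1}}&=D\int_{t_n}^{t_{n+1}}(\Omega^2\varepsilon+\ddot\varepsilon)|d|\,dt+o(\varepsilon(t_n))\\
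&=D|\dot d(t_n)|\big(\varepsilon(t_n)+\varepsilon(t_{n+1})\big)+o(\varepsilon(t_n)).
\end{aligned}
$$
The number $|\dot d(t_n)|$ is positive and independent of $n$. So $B_n=(X_1-X_2)(t_n)\,\dot d(t_n)$ satisfies $B_{n+1}-B_n\ge c\,\varepsilon(t_n)$ for large $n$, with $c>0$.

By Step 1, $B_n\to0$. Hence $\sum\varepsilon(t_n)<\infty$. Since $|\dot\varepsilon|\le C\varepsilon$, this gives $\int^\infty\varepsilon\,dt<\infty$. ∎

These results have some limits. Our solutions have finite atom number, whereas those of Ref. 4 lie on a plane-wave background. We do not treat equal populations or uniqueness, and we do not claim that conditions (A) and (B) are optimal. In a real condensate, an unbounded ramp eventually invalidates the one-dimensional reduction and causes collapse.$^{16)}$ Theorems 2 and 3 concern the model (1), while Theorem 1 also applies on finite time windows.

## 4. Conclusion

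We have constructed bright $N$-soliton solutions of the Gross-Pitaevskii equation with a growing attraction and a general time-dependent trap, without an integrability condition. The solitons follow prescribed classical trajectories asymptotically and survive infinitely many collisions. The nonperiodic oscillation in the expulsive trap persists whenever $g^{-2}$ is integrable, and the same condition gives chaotic solitons in an oscillating double well. In a confining harmonic trap, two unequal solitons can follow distinct trajectories forever exactly when $g^{-1}$ is integrable.
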